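# The signs of a frame: a proof by testing on sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolski and Volberg proved that every frame $(u_k)$ in the real $L^2$ space of a nonatomic measure satisfies $\sum_k (u_k^+)^2=\sum_k (u_k^-)^2=\infty$ almost everywhere. We give a short proof that uses only the Cauchy–Schwarz inequality and termwise integration of nonnegative series. It applies the frame inequalities only to indicator functions, so it also covers some incomplete systems.

## 1. The theorem and earlier proofs

All functions are real, all sets are measurable, and $u^\pm=\max(\pm u,0)$. Integrals are taken with respect to a measure $\mu$, which need not be finite. A sequence $(u_k)_{k\ge1}$ in $L^2(\mu)$ is a *frame* if there are constants $0<A\le B<\infty$ such that
$$
A\|f\|_2^2\le\sum_k\langle f,u_k\rangle^2\le B\|f\|_2^2\qquad\text{for all } f\in L^2(\mu).
$$

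The measure is *nonatomic*, or *continuous*, if every set $G$ of positive measure has a subset $F$ with $0<\mu(F)<\mu(G)$. Applying this again to $G\setminus F$, and so on, gives the only property of $\mu$ that we use:

> **(N)** Every set of positive measure contains infinitely many pairwise disjoint sets of finite positive measure.

For $\sigma$-finite Borel measures on separable metric spaces, "nonatomic" is the same as "without point masses", the wording of [NV]. On abstract spaces that wording must be read as "nonatomic", since otherwise $L^2(\mu)$ could be one-dimensional.

**Theorem 1** (Nikolski–Volberg [NV, Theorem 1.1]). *If $\mu$ is nonatomic and $(u_k)$ is a frame in $L^2(\mu)$, then*
$$
\sum_k u_k^+(x)^2=\sum_k u_k^-(x)^2=\infty\qquad\text{for $\mu$-almost every }x. \tag{1}
$$
*In particular, if $\mu\neq0$, no frame or Riesz basis consists of nonnegative functions.*

### Earlier results

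Kozlov [K] proved (1) for orthonormal bases of $L^2(0,1)$. Arutyunyan [A] extended this to unconditional bases, with versions in $L^p$. Powell and Spaeth [PS] proved that there are no nonnegative frames, and more generally no nonnegative unconditional Schauder frames in $L^p(\mathbb R)$. Johnson and Schechtman [JS] refined this using weakly null sequences. These results of [PS] and [JS] assume $u_k\ge0$ and do not give (1). Nonnegative conditional Schauder bases do exist: see [JS] for $L^1$, [FPT] for $L^2$, and [FLT] for all $1\le p<\infty$.

The simplest earlier proof of Theorem 1 known to me is the one in [NV, §§2.3–2.4]. It supposes that $\sum_k(u_k^-)^2$ is bounded on a set $E$ of finite positive measure, and proceeds as follows.

1. Two lemmas show that several operators built from the $u_k^-$ are compact.
2. A decomposition of the frame operator shows that $f\mapsto\sum_k\langle f,u_k^+\rangle u_k^+$ is Fredholm on $L^2(E)$.
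3. This operator is shown to be compact from $L^2(E)$ to $L^1(E)$.
4. A Fredholm regularizer makes the embedding $L^2(E)\hookrightarrow L^1(E)$ compact.
5. A unimodular orthogonal sequence shows that this embedding is not compact.

For unconditional bases, [NV, §2.5] replaces the Fredholm step with the biorthogonal expansion. That argument still uses compact operators and a weakly null unimodular sequence.

I know [K] and [A] only through the account in [NV]. The note [KK], on carrying a result about orthogonal systems over to frames, may overlap with Theorem 1. I have not seen its text, and the comparison here does not cover it.

### What is new

The contribution is the proof in Section 2. It uses no operators, compactness, weak convergence, dual systems or oscillating test functions, and it quotes no lemma. It proves the following stronger statement at no extra cost.

**Theorem 2.** *Let $\mu$ be nonatomic, let $u_k\in L^2(\mu)$, and suppose that for some $A>0$*
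$$
A\,\mu(F)\le\sum_k\Big(\int_F u_k\Big)^2<\infty\qquad\text{whenever }\mu(F)<\infty. \tag{2}
$$
*Then (1) holds.*

Every frame satisfies (2), as one sees by taking $f=\mathbf 1_F$. So Theorem 2 contains Theorem 1.

The opening of the proof, which passes to a set $E$ and tests the upper bound on $\mathbf 1_E$, is also present in [NV]. The new step is to consider the scalar series $\sum_k\|u_k\|_{L^1(E)}\,|u_k(x)|$ and to test the lower bound on sets where its tail is small.

## 2. The proof

Condition (2) is unchanged when every $u_k$ is replaced by $-u_k$, so it suffices to treat the negative parts. Suppose that $\sum_k(u_k^-)^2$ is finite on a set of positive measure. Then it is bounded on some set $E$ with $0<\mu(E)<\infty$. By Cauchy–Schwarz,
$$
\sum_k\Big(\int_E u_k^-\Big)^2\le\mu(E)\int_E\sum_k(u_k^-)^2<\infty .
$$
Together with the finiteness in (2), this shows that the numbers
$$
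a_k:=\int_E|u_k|=\int_E u_k+2\int_E u_k^-
$$
are square summable.

Hence $\int_E\sum_k a_k|u_k|=\sum_k a_k^2<\infty$, and the series $\sum_k a_k|u_k|$ converges almost everywhere on $E$. For some $N$, therefore, the set
$$
G=\Big\{x\in E:\ \sum_{k>N}a_k|u_k(x)|\le \frac A2\Big\}
$$
has positive measure. Put $h=u_1^2+\dots+u_N^2$, an integrable function.

Let $F\subset G$ have positive measure. For $k\le N$ we use Cauchy–Schwarz, $(\int_Fu_k)^2\le\mu(F)\int_Fu_k^2$. For $k>N$ we use $(\int_Fu_k)^2\le a_k\int_F|u_k|$, which holds because $F\subset E$. Then (2) gives
$$
A\,\mu(F)\le\sum_k\Big(\int_Fu_k\Big)^2
\le\mu(F)\int_Fh+\int_F\sum_{k>N}a_k|u_k|
\le\mu(F)\Big(\int_Fh+\frac A2\Big).
$$
Thus $\int_Fh\ge A/2$ for every $F\subset G$ of positive measure. By (N) there are infinitely many pairwise disjoint such sets, so $\int h=\infty$. This is a contradiction, and Theorems 1 and 2 are proved. $\qquad\blacksquare$

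## 3. Complements

Nothing in this section is needed for the proof above.

**An integrated form.** After its first display, the proof uses only that $\sum_k(\int_Eu_k^-)^2$ is finite. So it also shows that, under the hypotheses of Theorem 2,
$$
\sum_k\Big(\int_Eu_k^+\Big)^2=\sum_k\Big(\int_Eu_k^-\Big)^2=\infty\qquad\text{whenever }0<\mu(E)<\infty .
$$
For Riesz bases this was obtained in [NV, §§2.5–2.6].

**Condition (2) is strictly weaker than being a frame.** Let $(u_k)$ be an orthonormal basis of the subspace of even functions in $L^2(-1,1)$. Then
$$
\sum_k\Big(\int_Fu_k\Big)^2=\Big\|\frac{\mathbf 1_F+\mathbf 1_{-F}}2\Big\|_2^2=\frac{|F|+|F\cap(-F)|}{2}.
$$
So (2) holds with $A=1/2$, although the closed span has infinite codimension. Neither half of (2) can be dropped, as the sequences $u_k\equiv0$ and $u_k\equiv1$ on $(0,1)$ show.

**Another ending, for frames.** A reader who takes Rademacher functions for granted can finish as follows once $\sum_k a_k^2<\infty$ is known. Sierpiński's theorem says that a finite nonatomic measure takes every value between $0$ and its total mass. Repeated bisection of $E$ therefore gives pairwise orthogonal functions $r_n$ with $|r_n|=\mathbf 1_E$. We have $|\langle r_n,u_k\rangle|\le a_k$, and Bessel's inequality gives $\langle r_n,u_k\rangle\to0$ as $n\to\infty$ for each $k$. By dominated convergence for series,
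$$
0<A\,\mu(E)\le\sum_k\langle r_n,u_k\rangle^2\longrightarrow0,
$$
which is absurd. Testing against such sequences is the idea used in [PS], [JS] and [NV]. The proof in Section 2 needs neither Sierpiński's theorem nor the frame bound for sign-changing functions.

**Sharpness.** Theorem 1.3 of [NV] uses Jacobi matrices to show that the divergence in (1) can be arbitrarily slow, even for orthonormal polynomials. If polynomials are not required, this too has a short proof, with no regularity assumption on the rate. It uses the classical device of mixing one vector with many well-behaved ones by an orthogonal matrix; compare [OP] and [B].

**Proposition 3.** *Let $\varepsilon_k>0$. There is an orthonormal basis $(u_k)$ of $L^2(\mathbb R)$ with $\|u_k\|_\infty\le\varepsilon_k$ for all $k$ if and only if $\sum_k\varepsilon_k^2=\infty$.*

*Proof.* Necessity follows from Theorem 1. For sufficiency, enumerate the orthonormal Haar basis of $L^2(\mathbb R)$, which is indexed by all dyadic intervals $I$. Its elements have sup norm $|I|^{-1/2}$, so infinitely many of them have sup norm below any given positive number.

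We construct the $u_k$ in consecutive blocks, starting with $m=1$. Suppose that $u_k$ has been defined for $k<m$, and let $e_m$ be the first Haar function not yet used. Choose $n>m$ so that
$$
s:=\Big(\sum_{k=m}^n\varepsilon_k^2\Big)^{1/2}\ge2\|e_m\|_\infty .
$$
Choose further distinct unused Haar functions $e_{m+1},\dots,e_n$ with
$$
\sum_{j=m+1}^n\|e_j\|_\infty\le\tfrac12\min_{m\le k\le n}\varepsilon_k .
$$
Let $(q_{kj})_{m\le k,j\le n}$ be an orthogonal matrix whose first column is the unit vector $(\varepsilon_k/s)_{k=m}^n$. Put $u_k=\sum_{j=m}^nq_{kj}e_j$ for $m\le k\le n$. These functions form an orthonormal basis of the span of $e_m,\dots,e_n$. Since $|q_{kj}|\le1$,
$$
\|u_k\|_\infty\le\frac{\varepsilon_k}{s}\|e_m\|_\infty+\sum_{j=m+1}^n\|e_j\|_\infty\le\varepsilon_k .
$$
Now repeat with $n+1$ in place of $m$. Every Haar function is used in exactly one block, so $(u_k)$ is an orthonormal basis. $\qquad\blacksquare$
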